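# The Weil–Petersson Ricci spectrum: sharp uniform bounds and a large-genus limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every eigenvalue of the Weil–Petersson Ricci tensor, at every point of every moduli space $\mathcal M_{g,n}$, up to an additive error of $4$. For the eigenvalue attached to a geodesic of small length $\ell$, the error is at most $7\ell$. We prove that the Ricci curvature is bounded above by a negative absolute constant. For random closed surfaces of large genus we determine the whole Ricci spectrum up to a total error $o(1)$, and deduce the limit law of the scalar curvature.

## 1. Introduction

Let $X\in\mathcal M_{g,n}$ and $N=3g-3+n\ge1$. The tangent space $T_X$ consists of the harmonic Beltrami differentials, with $\langle\mu,\nu\rangle=\int_X\mu\bar\nu\,dA$. Choose an orthonormal basis $\mu_1,\dots,\mu_N$, and put $B=\sum_p|\mu_p|^2$ and $D=2(2-\Delta)^{-1}$. We normalize curvature as Bridgeman and Wu do [BW]. The Tromba–Wolpert formula [Tr, W1] then reads
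$$
R(\mu):=-\operatorname{Ric}(\mu)=I(\mu)+J(\mu),
$$
$$
I(\mu)=\int_XB\,D(|\mu|^2)\,dA,\qquad J(\mu)=\sum_p\langle D(\mu\bar\mu_p),\mu\bar\mu_p\rangle .
$$
Equivalently, $R=\partial\bar\partial\log\det(g_{i\bar j})$. Let $\rho_1\ge\dots\ge\rho_N$ be the eigenvalues of $R$, so that $\operatorname{Sca}=-\sum_j\rho_j$.

### Previous results

Improving on Teo [Te], Bridgeman and Wu [BW] proved that if $\ell_{\rm sys}\le2\operatorname{arcsinh}1$, then
$$
\operatorname{Ric}\ge-\frac4{\ell_{\rm sys}},\qquad \operatorname{Sca}\ge-\frac{4N}{\ell_{\rm sys}}.\tag{1}
$$
They deduced that the average of $\operatorname{Sca}$ over $\mathcal M_g$ is comparable to $-g$. The best related results known to me are the following.

- Wu [Wu] proved $\rho_1\asymp1/\ell_{\rm sys}$ for closed surfaces in the same range, with unspecified absolute constants.
- For fixed topology, Wolpert [W3] showed that the holomorphic sectional curvature in a pinching direction is $-\frac3{2\pi\ell}+O(\ell)$. (In his normalization the constant is $3/\pi$.) As noted in [Wu], the error term may depend on the topology.
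- For fixed genus, Liu, Sun and Yau [LSY] showed that the metric $R$ is equivalent to McMullen's metric [Mc].
- The general upper bound for $\operatorname{Ric}$, due to Tromba and Wolpert, is of order $-1/g$.
- Schumacher and Trappani [ST] expanded the average scalar curvature in powers of $1/g$. In particular,
$$
\mathbb E_g[-\operatorname{Sca}]=\frac{13}{4\pi}(g-1)+\frac\pi{12}+O(1/g).\tag{2}
$$

### New results

Call a primitive closed geodesic *short* if its length is less than $\log3$. Geodesics are unoriented throughout. The short geodesics $\gamma_1,\dots,\gamma_k$ are simple and disjoint, so $k\le N$. Let $\ell_1\le\dots\le\ell_k$ be their lengths, and put $\ell_j=\infty$ for $j>k$.

**Theorem 1.** *For all $g,n$ and all $X\in\mathcal M_{g,n}$:*

**(a)** $\left|\rho_j-\dfrac3{2\pi\ell_j}\right|\le4$ *for all $1\le j\le N$.*

**(b)** $\left|\rho_j-\dfrac3{2\pi\ell_j}\right|\le7\ell_j$ *whenever $\ell_j\le\frac1{10}$.*

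**(c)** $\rho_N\ge\dfrac1{1452\pi}$.

**(d)** $R(\mu)\asymp\|\mu\|^2+\sum_{i\le k}|\partial\log\ell_{\gamma_i}(\mu)|^2$ *for all $\mu\in T_X$, with absolute constants.*

In particular, on unit vectors and with no hypothesis on the systole,
$$
-\frac3{2\pi\ell_{\rm sys}}-4\ \le\ \operatorname{Ric}\ \le\ -\frac1{1452\pi}.
$$
The lower bound has the optimal leading coefficient, and it is stronger than (1) whenever $\ell_{\rm sys}\le0.88$. The upper bound is independent of the topology. Summing over $j$ replaces the scalar curvature bound in (1) by the two-sided estimates
$$
\Big|\operatorname{Sca}+\frac3{2\pi}\sum_{i\le k}\frac1{\ell_i}\Big|\le4N,\qquad-\operatorname{Sca}\asymp N+\sum_{i\le k}\frac1{\ell_i}.
$$

For random surfaces the bounded errors can be identified. For $\ell>0$ and $m\in\mathbb Z\setminus\{0\}$, define
$$
f(\ell)=\sum_{p\ge2}\log(1-e^{-p\ell}),\qquad t_0(\ell)=-\frac{2f'(\ell)+\ell f''(\ell)}\pi,\qquad t_m(\ell)=-\frac2\pi\,\frac{\ell^2f'(\ell)}{\ell^2+4\pi^2m^2},
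$$
$$
\Lambda(\ell)=\frac{13}{12\pi}+t_0(\ell),\qquad F(\ell)=\sum_{m\in\mathbb Z}t_m(\ell)=-\frac\ell\pi\Big(f''(\ell)+\coth(\ell/2)\,f'(\ell)\Big).
$$

For an absolutely summable multiset $E$ of real numbers, let $s_j^+(E)$ and $s_j^-(E)$ list the absolute values of its positive and of its negative members, in decreasing order and padded with zeros. Put
$$
\operatorname{dist}(E,E')=\sum_{\pm}\sum_j|s_j^\pm(E)-s_j^\pm(E')|.
$$
Let $\Pi$ be the Poisson process on $(0,\infty)$ with intensity $(\cosh\ell-1)\,d\ell/\ell$.

**Theorem 2.** *Let $X\in\mathcal M_g$ be random for the Weil–Petersson probability measure, with primitive length spectrum $L_1\le L_2\le\cdots$. As $g\to\infty$,*
$$
\operatorname{dist}\Big(\big\{\rho_j-\tfrac{13}{12\pi}\big\}_{j\le N},\ \{t_m(L_i)\}_{i\ge1,\,m\in\mathbb Z}\Big)\longrightarrow0\quad\text{in probability.}\tag{3}
$$
*Moreover:*

**(a)** *For each fixed $j$, $\rho_j-\Lambda(L_j)\to0$ in probability. In particular, $\min\operatorname{Ric}=-\Lambda(\ell_{\rm sys})+o(1)$.*

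**(b)** *The scalar curvature has fluctuations of order one:*
$$
-\operatorname{Sca}(X)-\frac{13}{4\pi}(g-1)\longrightarrow\sum_{\ell\in\Pi}F(\ell)\quad\text{in distribution.}
$$
*The limit has mean $\pi/12$.*

**(c)** *With probability tending to $1$, $\operatorname{Ric}<-1/\pi$ on all unit vectors of $T_X$. This fails if $1/\pi$ is replaced by any larger constant.*

Part (b) gives the distribution behind the average (2), and its mean agrees with the constant term there. We will see that $\Lambda(\ell)=\frac3{2\pi\ell}+\frac\ell{4\pi}+O(\ell^3)$. So part (a) shows that the order $\ell_j$ of the error in Theorem 1(b) is optimal.

## 2. Preliminaries

The operator $D$ is positive and has a positive symmetric kernel $G$. Since
$$
2|\mu(z)\mu_p(z)\mu(w)\mu_p(w)|\le|\mu(z)\mu_p(w)|^2+|\mu(w)\mu_p(z)|^2,
$$
we have Wolpert's inequality $0\le J\le I$. Hence
$$
\max(I,2J)\le R\le2I.\tag{4}
$$
Put $\mathcal E(u,v)=\int_X(u\bar v+\frac12\nabla u\cdot\nabla\bar v)\,dA$. Then $\mathcal E(D\varphi,u)=\langle\varphi,u\rangle$ for $\varphi\in L^2$ and $u\in H^1$. Let $P$ be the orthogonal projection from $L^2$ Beltrami differentials onto $T_X$.

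We have $B(z)=\max_{\|\mu\|=1}|\mu(z)|^2$. Teo's estimate [Te, Proposition 3.1 and its proof] says that if $\mu$ is harmonic on an embedded ball of radius $r$ about $z$, then
$$
|\mu(z)|^2\le\frac3{4\pi(1-\operatorname{sech}^6(r/2))}\int_{\rm ball}|\mu|^2dA.\tag{5}
$$
For $r=r_0:=\frac12\log3$, the constant is $1.191\ldots<1.2$.

### Fourier modes

Let $\gamma$ be a primitive closed geodesic of length $\ell$. Its annular cover is
$$
A_\gamma=\{s+i\theta:\ s\in\mathbb R/\ell\mathbb Z,\ |\theta|<\pi/2\},\qquad\text{with metric }\ \frac{ds^2+d\theta^2}{\cos^2\theta}.
$$
The distance $d$ to the core satisfies $\cosh d=\sec\theta$. For $m\in\mathbb Z$ put $\xi=\xi_m=2\pi m/\ell$ and
$$
e_{\gamma,m}=\frac{e^{i\xi s+\xi\theta}\cos^2\theta}{\sqrt{\ell\,b(\xi)}},\qquad b(\xi)=\int_{-\pi/2}^{\pi/2}e^{2\xi\theta}\cos^2\theta\,d\theta=\frac{\sinh\pi\xi}{2\xi(1+\xi^2)},
$$
with $b(0)=\pi/2$. These harmonic Beltrami differentials are orthonormal on $A_\gamma$. They remain orthogonal for any weight depending only on $\theta$.

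The lift of $\mu\in T_X$ has a Laurent expansion $\sum_ma_{\gamma,m}(\mu)e_{\gamma,m}$. Define $\Theta_{\gamma,m}\in T_X$ by $a_{\gamma,m}(\mu)=\langle\mu,\Theta_{\gamma,m}\rangle$. We drop the index $\gamma$ when it is clear. Gardiner's formula $\partial\ell(\mu)=\frac12\int_\gamma\mu\,ds$ gives
$$
|\partial\ell(\mu)|^2=\frac\ell{2\pi}|a_0(\mu)|^2.\tag{6}
$$
If $u=u(\theta)$ is real, bounded and supported in an embedded collar of $\gamma$, then pairing with $T_X$ shows that
$$
P(ue_m)=\Big(\int_{A_\gamma}u|e_m|^2dA\Big)\Theta_m.\tag{7}
$$

**Lemma 3.** *Let $\mathcal I$ be a finite set of pairs $(\gamma,m)$ whose geodesics have disjoint embedded collars. For each such $\gamma$, let $\chi_\gamma(\theta)\in[0,1]$ be Lipschitz and vanish outside the collar. Suppose that $\delta<1$ and*
$$
\int_{A_\gamma}\big(\chi_\gamma^2-\tfrac12|\nabla\chi_\gamma|^2\big)|e_{\gamma,m}|^2dA\ge1-\delta\qquad\text{for all }(\gamma,m)\in\mathcal I.
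$$
*Then the Gram matrix of $(\Theta_{\gamma,m})_{\mathcal I}$ has its spectrum in $[1-\delta,(1-\delta)^{-1}]$.*

*Proof.* Write $\alpha=(\gamma,m)$ and $p_\alpha=\int\chi_\gamma|e_\alpha|^2\in[1-\delta,1]$. Given coefficients $c_\alpha$, let $\psi=\sum c_\alpha p_\alpha^{-1}\chi_\gamma e_\alpha$. By (7), $P\psi=\sum c_\alpha\Theta_\alpha$. The upper bound follows from $\|\psi\|^2\le\sum|c_\alpha|^2/p_\alpha$.

For the lower bound, regard quadratic differentials as $(1,0)$-forms with values in the canonical bundle, whose curvature form is $dA$. On the complete surface $X$, Hörmander's estimate [De] says that the $L^2$ distance from a quadratic differential $\phi$ to the holomorphic ones is at most $\|\bar\partial\phi\|$. Since $|\bar\partial\chi|^2=\frac12|\nabla\chi|^2$, this gives
$$
\|\psi-P\psi\|^2\le\sum|c_\alpha|^2p_\alpha^{-2}\int\tfrac12|\nabla\chi_\gamma|^2|e_\alpha|^2dA.
$$
Subtracting from $\|\psi\|^2$ yields $\|P\psi\|^2\ge(1-\delta)\sum|c_\alpha|^2$. ∎

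## 3. Uniform negativity: proof of Theorem 1(c)

The kernel $K(z,w)=\sum_p\mu_p(z)\overline{\mu_p(w)}$ of $P$ satisfies $\int_X|K(z,w)|^2dA(w)=B(z)$. Both $K$ and $G$ are Poincaré series of the corresponding kernels on the disc (see, for example, [TT]). Fix a lift $\tilde z$ of $z$, let $\tilde w$ run over the lifts of $w$, and write $d=d(\tilde z,\tilde w)$. Then
$$
|K(z,w)|\le\frac3{4\pi}\sum_{\tilde w}\operatorname{sech}^4\frac d2,\qquad G(z,w)=\frac1\pi\sum_{\tilde w}Q_1(\cosh d),
$$
where $Q_1(t)=\frac t2\log\frac{t+1}{t-1}-1\ge\frac1{3t^2}$.

Choose $r$ with $\cosh r=11$. Write $K=K_1+K_2$, where $K_1$ is the restriction of $K$ to $\{d_X(z,w)\le r\}$. Unfolding gives
$$
\int_X|K_2(z,w)|\,dA(w)\le\frac3{4\pi}\int_r^\infty\frac{2\pi\sinh t}{\cosh^4(t/2)}\,dt=\frac3{\cosh^2(r/2)}=\frac12.
$$
As $|K_2|$ is symmetric, Schur's test shows that $K_2$ has operator norm at most $\frac12$. For $\mu\in T_X$ we have $\mu=K_1\mu+K_2\mu$, so $\|K_1\mu\|\ge\frac12\|\mu\|$.

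On the other hand, $G\ge1/(363\pi)$ where $d_X\le r$. By Cauchy–Schwarz,
$$
|K_1\mu(z)|^2\le B(z)\int_{d_X(z,w)\le r}|\mu(w)|^2dA(w)\le363\pi\,B(z)\,D(|\mu|^2)(z).
$$
Integrating and using (4), we get $\frac14\|\mu\|^2\le363\pi\,I(\mu)\le363\pi\,R(\mu)$. ∎

## 4. Short geodesics: proof of Theorem 1(a), (b), (d)

### 4.1. Estimates in a collar

Let $\gamma$ be short, of length $\ell$. Put
$$
\sigma=\sinh(\ell/2),\qquad\tau=\sqrt3\,\sigma<1,\qquad h=\arctan(1/\sigma)>\frac\pi3,\qquad c=\int_{-h}^h\cos^2\theta\,d\theta.
$$
The standard collar is $\mathcal C_\gamma=\{|\theta|<h\}$. Inside it put $x=\tau/\cos\theta$ and $\mathcal T_\gamma=\{x\le1\}$.

By the collar theorem [Bu, Chapter 4], these collars are embedded and disjoint, and the injectivity radius equals $r_0$ on $\partial\mathcal T_\gamma$. Every point of injectivity radius less than $r_0$ lies in some $\mathcal T_\gamma$ or in a standard cusp neighbourhood.

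We have $\frac\pi2-h=\arctan\sigma\le\ell/2$, and $\tau\le\ell/\log3$ by convexity. Therefore
$$
c\ge\frac\pi2-\frac{\ell^3}{12}>1.46,\qquad\tau\le0.911\,\ell,\qquad\frac\tau{2\ell c}<0.32.\tag{8}
$$
Write $[u]_m$ for the mean of $u$ over $\mathcal C_\gamma$ with respect to the measure $|e_m|^2dA$. The next lemma refines the collar analysis of [W3, BW].

**Lemma 4.**

(i) *For $m\ne0$, $\ [\cos^2\theta]_m\le\tau^2/(1+\tau^2)$.*

(ii) *On $\mathcal T_\gamma$, $\ B\le\dfrac{\cos^4\theta}{\ell c}+1.2\,x^2$. Outside $\bigcup_\gamma\mathcal T_\gamma$, $\ B\le1.2$.*

*Proof.* For $\xi\ge2\pi/\ell$, the function $\omega_\xi(\theta)=\cosh(2\xi\theta)\cos^6\theta$ increases on $[0,h]$. Indeed, its logarithmic derivative $2\xi\tanh(2\xi\theta)-6\tan\theta$ is concave and vanishes at $0$. It is positive at $h$, because $\tanh(2\xi h)>\tanh10>3/\pi$ and $6\tan h\le12/\ell$.

(i) After symmetrizing in $\theta$, the measure $|e_m|^2dA$ is proportional to $\omega_{|\xi|}\sec^4\theta\,d\theta$. Since $\cos^2\theta$ decreases, Chebyshev's integral inequality gives
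$$
[\cos^2\theta]_m\le\frac{\int_0^h\sec^2\theta\,d\theta}{\int_0^h\sec^4\theta\,d\theta}=\frac1{1+\frac13\tan^2h}=\frac{\tau^2}{1+\tau^2}.
$$

(ii) Cauchy–Schwarz applied to the Laurent expansion gives, on $\mathcal C_\gamma$,
$$
B\le\frac{\cos^4\theta}{\ell c}+B_\perp,\qquad B_\perp=\sum_{m\ne0}\frac{|e_m|^2}{\|e_m\|^2_{\mathcal C_\gamma}}.
$$
Here $B_\perp(z)$ is the supremum of $|\nu(z)|^2$ over finite combinations $\nu$ of nonzero modes with $\|\nu\|_{\mathcal C_\gamma}=1$.

A point of $\partial\mathcal T_\gamma$ lies at distance $d$ from $\gamma$, where $\cosh d=1/\tau$. Thus $\sinh(d+r_0)\le e^{r_0}\cosh d=1/\sigma$, so the embedded $r_0$-ball about this point lies in $\mathcal C_\gamma$. By (5), $B_\perp\le1.2$ on $\partial\mathcal T_\gamma$.

Pairing $m$ with $-m$ shows that $B_\perp\cos^2\theta$ is a positive combination of the functions $\omega_\xi$, so it increases with $|\theta|$. Hence $B_\perp\cos^2\theta\le1.2\,\tau^2$ on $\mathcal T_\gamma$, which is the first claim.

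The second claim follows from (5) where the injectivity radius is at least $r_0$. In the standard cusp neighbourhoods it follows from the bound $|\mu(z)|\le0.75\|\mu\|$ of [BW, §3.2]. ∎

### 4.2. Upper bounds

We construct a supersolution of $(1-\frac12\Delta)U=B$. On functions of $\theta$ we have $\Delta=\cos^2\theta\,\partial_\theta^2$, so
$$
(1-\tfrac12\Delta)\cos^2\theta=2\cos^4\theta,\qquad(1-\tfrac12\Delta)x=\frac{\tau^2}{2x},\qquad(1-\tfrac12\Delta)x^2=-2(x^2-\tau^2).
$$
Let $q=\tau^2/(2\ell c)$, which is less than $0.32$ by (8). Define
$$
U=\begin{cases}q\,x^{-2}+(2.72-q)\,x-0.88\,x^2&\text{on each }\mathcal T_\gamma,\\ 1.84&\text{elsewhere.}\end{cases}
$$
Note that $qx^{-2}=\cos^2\theta/(2\ell c)$. The function $U$ is continuous, and its $x$-derivative at $x=1$ from inside is $0.96-3q\ge0$. On $\mathcal T_\gamma$ we have $\tau\le x\le1$, so
$$
(1-\tfrac12\Delta)U=\frac{\cos^4\theta}{\ell c}+\frac{(2.72-q)\tau^2}{2x}+1.76\,(x^2-\tau^2)\ge\frac{\cos^4\theta}{\ell c}+1.2\,x^2\ge B.
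$$
Elsewhere $(1-\frac12\Delta)U=1.84\ge B$.

Integrate by parts against $v=D(|\mu|^2)\ge0$. The boundary terms on $\partial\mathcal T_\gamma$ are nonnegative, so
$$
I(\mu)=\int_XBv\,dA\le\mathcal E(v,U)=\int_XU|\mu|^2dA.
$$
By (4), $R(\mu)\le\int_X2U|\mu|^2dA$.

On all of $\mathcal C_\gamma$,
$$
2U\le\frac{\cos^2\theta}{\ell c}+\min(5.44\,x,\ 3.68).
$$
For $m\ne0$, Lemma 4(i) and (8) give
$$
[2U]_m\le\frac\tau{2\ell c}+3.68\le4.
$$
For $m=0$ the measure is $\cos^2\theta\,d\theta/c$. By (8),
$$
\frac{[\cos^2\theta]_0}{\ell c}\le\frac{3\pi}{8\ell c^2}\le\frac3{2\pi\ell}\Big(1-\frac{\ell^3}{6\pi}\Big)^{-2}\le\frac3{2\pi\ell}+\frac{\ell^2}{10},\qquad[x]_0=\frac{2\sqrt3\tanh(\ell/2)}c\le1.19\,\ell.
$$
Therefore
$$
[2U]_0\le\beta(\ell):=\frac3{2\pi\ell}+\min(7\ell,4).
$$

Put $\alpha_i=|a_{\gamma_i,0}(\mu)|^2\,\|e_{\gamma_i,0}\|^2_{\mathcal C_{\gamma_i}}$, so that $\sum\alpha_i\le\|\mu\|^2$. The modes are orthogonal for the weight $U$, and $2U<4$ outside the collars. Hence
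$$
R(\mu)\le\sum_{i\le k}\beta(\ell_i)\,\alpha_i+4\Big(\|\mu\|^2-\sum_{i\le k}\alpha_i\Big).\tag{9}
$$
Restrict (9) to the subspace on which $a_{\gamma_i,0}=0$ for all $i\le\min(j-1,k)$. It has codimension at most $j-1$, so the min–max principle gives
$$
\rho_j\le\max\big(\{4\}\cup\{\beta(\ell_i):j\le i\le k\}\big).
$$
This proves the upper bound in (a).

The function $\beta$ is convex on $(0,\frac47]$, less than $5$ on $[\frac47,\infty)$, and greater than $5$ on $(0,\frac1{10}]$. So if $\ell_j\le\frac1{10}$, the maximum equals $\beta(\ell_j)$. This proves the upper bound in (b).

### 4.3. Lower bounds

Write $\mathcal C_i=\mathcal C_{\gamma_i}$, $a_i=a_{\gamma_i,0}(\mu)$ and $\Theta_i=\Theta_{\gamma_i,0}$. On $\mathcal C_i$ decompose $\mu=a_ie_{\gamma_i,0}+\nu_i$. Let $u_i=\cos^2\theta-\cos^2h$ on $\mathcal C_i$, extended by zero. The $u_i$ are $\mathcal E$-orthogonal, and
$$
\mathcal E(u_i,u_i)\le\ell_i\int_{-\pi/2}^{\pi/2}(\cos^2\theta+2\sin^2\theta\cos^2\theta)\,d\theta=\frac{3\pi\ell_i}4.
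$$
Bessel's inequality gives
$$
\langle D\varphi,\varphi\rangle=\mathcal E(D\varphi,D\varphi)\ge\sum_i\frac{|\langle\varphi,u_i\rangle|^2}{\mathcal E(u_i,u_i)}.
$$
Take $\varphi=\mu\bar\mu_p$, sum over $p$, and use $R\ge2J$. We obtain
$$
R(\mu)\ge\sum_{i\le k}\frac8{3\pi\ell_i}\|P(u_i\mu)\|^2.\tag{10}
$$
By (7) and Lemma 4(i),
$$
P(u_i\mu)=w_ia_i\Theta_i+P(u_i\nu_i),\qquad w_i\ge\frac34-\frac{\ell_i^2}4,\qquad\|u_i\nu_i\|\le\ell_i\|\nu_i\|_{\mathcal C_i}.\tag{11}
$$
Here $w_i=\int u_i|e_0|^2$. We used $\int_{A_\gamma}\cos^2\theta\,|e_0|^2dA=\frac34$, $\cos h\le\ell_i/2$, and $u_i^2\le\cos^2\theta$.

Now suppose $\ell:=\ell_j\le\frac18$. For $i\le j$, put $y=\frac\pi2-|\theta|$ and $\eta=\frac\pi2-h\le\ell/2$ on $A_{\gamma_i}$. Let $\chi$ equal $0$ for $y\le\eta$, equal $1$ for $y\ge2\eta$, and be linear in between. Since $\cos\theta\le y$,
$$
1-\int\big(\chi^2-\tfrac12|\nabla\chi|^2\big)|e_0|^2dA\le\frac4\pi\Big(\int_0^{2\eta}y^2dy+\frac1{2\eta^2}\int_\eta^{2\eta}y^4dy\Big)<8\eta^3\le\ell^3.
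$$
By Lemma 3, the Gram matrix of $\Theta_1,\dots,\Theta_j$ is at least $1-\ell^3$. Their span $V$ therefore has dimension $j$, and every unit vector $\mu\in V$ satisfies $\sum_{i\le j}|a_i|^2\ge1-\ell^3$. Also $\|e_0\|_{\mathcal C_i}^2=2c/\pi\ge1-\ell^3$, so $\sum_{i\le j}\|\nu_i\|^2_{\mathcal C_i}\le2\ell^3$.

By (11) and the triangle inequality,
$$
\Big(\sum_{i\le j}\|P(u_i\mu)\|^2\Big)^{1/2}\ge\Big(\frac34-\frac{\ell^2}4\Big)(1-\ell^3)-\sqrt2\,\ell^{5/2}\ge\frac34(1-2\ell^2).
$$
Then (10) and min–max give
$$
\rho_j\ge\frac3{2\pi\ell}(1-2\ell^2)^2\ge\frac3{2\pi\ell_j}-2\ell_j.
$$
If instead $\ell_j>\frac18$, then $\frac3{2\pi\ell_j}<4$ and the lower bound in (a) is trivial. This completes the proof of (a) and (b).

### 4.4. Proof of (d)

By (6), we must show that $R(\mu)\asymp\|\mu\|^2+\sum_i|a_i|^2/\ell_i$. The upper bound follows from (9).

If $\ell_i\le\frac18$, then (11) and $\|\Theta_i\|^2\ge1-\ell_i^3$ give, for every $\mu$,
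$$
\|P(u_i\mu)\|^2\ge\tfrac14|a_i|^2-\ell_i^2\|\mu\|^2_{\mathcal C_i}.
$$
If $\ell_i>\frac18$, then $|a_i|^2/\ell_i\le9\|\mu\|_{\mathcal C_i}^2$. Together with (10), these show that $\sum_i|a_i|^2/\ell_i\le C(R(\mu)+\|\mu\|^2)$ with $C$ absolute. Finally, $\|\mu\|^2\le1452\pi R(\mu)$ by (c). ∎

## 5. An exact formula for closed surfaces

From now on $X$ is closed. We use two published results.

**The local index theorem** [TZ]. Let $Z$ be the Selberg zeta function, so that $\log Z(2)=2\sum_\gamma f(\ell_\gamma)$, summed over unoriented primitive closed geodesics. The theorem for quadratic differentials states that
$$
R(\mu)=\frac{13}{12\pi}\|\mu\|^2-\partial\bar\partial\log Z(2)(\mu,\bar\mu).\tag{12}
$$
This reading of it as a formula for the Ricci tensor is discussed in [TT]. The second variation of $\log Z$ is studied in [FRZ].

**Wolf's Hessian formula** [Wf, Theorem 1.1]. For any closed geodesic $\gamma$, simple or not,
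$$
\operatorname{Hess}\ell_\gamma(\mu,\mu)=\int_\gamma D(|\mu|^2)\,ds+\int_\gamma\operatorname{Im}\mu\cdot(1-\partial_s^2)^{-1}\operatorname{Im}\mu\,ds.\tag{13}
$$

We diagonalize these in Fourier modes. For related series for the Hessian of length, see [W2].

**Proposition 5.** *For every $\mu\in T_X$,*
$$
R(\mu)=\frac{13}{12\pi}\|\mu\|^2+\sum_\gamma\sum_{m\in\mathbb Z}t_m(\ell_\gamma)\,|\langle\mu,\Theta_{\gamma,m}\rangle|^2,
$$
*and the series converges absolutely.*

*Proof.* The metric is Kähler, so $4\,\partial\bar\partial\ell(\mu,\bar\mu)=\operatorname{Hess}\ell(\mu,\mu)+\operatorname{Hess}\ell(i\mu,i\mu)$. By (13),
$$
\partial\bar\partial\ell(\mu,\bar\mu)=\frac12\int_\gamma D(|\mu|^2)\,ds+\frac14\sum_m\frac{|a_m|^2}{b(\xi_m)(1+\xi_m^2)}.\tag{14}
$$
On $A_\gamma$ consider the positive function
$$
v(\theta)=\frac2\pi\Big(1-\big(\tfrac\pi2-|\theta|\big)\tan|\theta|\Big).
$$
It satisfies $\Delta v=2v$ off the core, and $v'(0^\pm)=\mp1$. At the two ends, $v=O(\cos^2\theta)$ and $v'=O(\cos\theta)$. The lift of $D(|\mu|^2)$ is bounded and has bounded gradient, so Green's formula gives
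$$
\int_\gamma D(|\mu|^2)\,ds=\int_{A_\gamma}v|\mu|^2dA=\sum_m|a_m|^2\int_{A_\gamma}v|e_m|^2dA.
$$
Using $\cosh(2\xi\theta)\sin2\theta=\operatorname{Im}\sinh(2(\xi+i)\theta)$, one computes
$$
Y(\xi):=\int_0^{\pi/2}\big(\tfrac\pi2-\theta\big)\cosh(2\xi\theta)\sin2\theta\,d\theta=\frac{\xi^2b(\xi)+\pi/4}{1+\xi^2}.
$$
Consequently
$$
\int_{A_\gamma}v|e_m|^2dA=\frac2\pi\Big(1-\frac{Y(\xi)}{b(\xi)}\Big)=\frac2{\pi(1+\xi^2)}-\frac1{2b(\xi)(1+\xi^2)}.
$$
The terms containing $b$ cancel in (14), leaving
$$
\partial\bar\partial\ell(\mu,\bar\mu)=\frac1\pi\sum_m\frac{|a_m|^2}{1+\xi_m^2}.
$$
Together with (6), this gives $-2\,\partial\bar\partial\big(f\circ\ell\big)(\mu,\bar\mu)=\sum_mt_m(\ell)|a_m|^2$.

By Gardiner's formula and (13), $|\partial\ell(\mu)|\le\ell\|\mu\|_\infty$ and $0\le\partial\bar\partial\ell(\mu,\bar\mu)\le\ell\|\mu\|_\infty^2$. Also $f,f',f''=O(e^{-2\ell})$ at infinity, and $\sum_\gamma\ell_\gamma^2e^{-2\ell_\gamma}$ converges locally uniformly on Teichmüller space. So (12) may be expanded term by term, with absolute convergence. ∎

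**Lemma 6.**

(i) *The function $t_0$ is strictly decreasing, and $0<t_0(\ell)\le\frac3{2\pi\ell}$. As $\ell\to0$, $\ \Lambda(\ell)=\frac3{2\pi\ell}+\frac\ell{4\pi}+O(\ell^3)$.*

(ii) *For $m\ne0$, $\ 0<-t_m(\ell)<\dfrac\pi{3(\ell^2+4\pi^2m^2)}$. As $\ell\to0$, $\ t_1(\ell)\to-\frac1{12\pi}$.*

(iii) *$\displaystyle\int_0^\infty F(\ell)\,\frac{\cosh\ell-1}\ell\,d\ell=\frac\pi{12}$, and the integral converges absolutely.*

*Proof.* (i) Let
$$
H(y)=\sum_{p\ge2}ye^{-py}=\frac y{e^y-1}-ye^{-y}=1-\tfrac32y+\tfrac{13}{12}y^2-\tfrac12y^3+\cdots.
$$
Expanding the logarithms gives $-\ell f(\ell)=\sum_{j\ge1}j^{-2}H(j\ell)$. Hence $\pi t_0(\ell)=\sum_{j\ge1}H''(j\ell)$.

We claim that $H'''<0$ on $(0,\infty)$. For $y\ge\frac32$ this follows from $(ye^{-py})'''=p^2(3-py)e^{-py}$. For $y<\frac32$ we have $(ye^{-y})'''>0$, and we use
$$
\frac y{e^y-1}=1-\frac y2+\sum_{a=2\pi,4\pi,\dots}\frac{2y^2}{y^2+a^2},\qquad\Big(\frac{2y^2}{y^2+a^2}\Big)'''=-\frac{48a^2y(a^2-y^2)}{(y^2+a^2)^4}<0.
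$$
So $H''$ decreases strictly to $0$, and $\int_0^\infty H''=\frac32$. This gives the first two assertions. The Euler–Maclaurin formula gives $\pi t_0(\ell)=\frac3{2\ell}-\frac{13}{12}+\frac\ell4+O(\ell^3)$.

(ii) We have $\ell^2f'(\ell)=\ell\sum_{p\ge2}\frac{p\ell}{e^{p\ell}-1}$. Compare this with the integral of the decreasing function $y/(e^y-1)$ over $(0,\infty)$. We get $0<\ell^2f'(\ell)<\pi^2/6$, and $\ell^2f'(\ell)\to\pi^2/6$ as $\ell\to0$.

(iii) By (i) and (ii), $F=O(1/\ell)$ near $0$. At infinity $F=O(\ell e^{-2\ell})$. The integrand equals $-\frac1\pi\big((\cosh\ell-1)f'(\ell)\big)'$, so the integral is $\frac1\pi\cdot\frac12\cdot\frac{\pi^2}6$. ∎

## 6. Random surfaces: proof of Theorem 2

We use the following known facts. "With high probability" means with probability tending to $1$ as $g\to\infty$.

**(R1)** [MP] The primitive length spectrum converges in distribution to $\Pi$ on bounded intervals. In particular, for each fixed $j$, both $L_j$ and $1/L_j$ are bounded in probability.

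**(R2)** [MT] Fix $0<\kappa<1$. With high probability, all primitive closed geodesics shorter than $\kappa\log g$ are simple, and those shorter than $\frac\kappa4\log g$ have disjoint embedded collars of width $\frac\kappa4\log g$.

**(R3)** [Mi] There is an absolute constant $\lambda_*>0$ such that, with high probability, the first nonzero Laplace eigenvalue is at least $\lambda_*$.

**(R4)** For measurable $\varphi\ge0$,
$$
\mathbb E_g\sum_{\gamma\text{ simple}}\varphi(\ell_\gamma)\le C\int_0^\infty\varphi(\ell)\,\ell e^\ell\,d\ell,
$$
with $C$ absolute. This follows from Mirzakhani's integration formula and the volume bounds $V_{g,n}(\mathbf x)\le e^{\sum x_i/2}V_{g,n}$ and $V_{g-1,2}+\sum_iV_{i,1}V_{g-i,1}\le CV_g$ of [Mi, §3].

The next lemma uses the spectral gap to control long geodesics, in the spirit of [Na].

**Lemma 7.** *The sum $W=\sum_\gamma\ell_\gamma^3e^{-2\ell_\gamma}$ over all primitive closed geodesics is bounded in probability as $g\to\infty$.*

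*Proof.* Choose $\kappa<1$ with $\kappa(1+\lambda_*)>1$. By (R2), (R4) and Markov's inequality, the part of $W$ with $\ell_\gamma<\kappa\log g$ is bounded in probability.

For the remaining part, (R1) allows us to assume $\ell_{\rm sys}\ge\varepsilon$ for a fixed $\varepsilon>0$. The heat kernel at time $1$ is then bounded in terms of $\varepsilon$, so $\operatorname{Tr}e^\Delta\le C_\varepsilon g$. Selberg's trace formula and (R3) give, for $t\ge2$,
$$
\frac{e^{-t/4}}{\sqrt{4\pi t}}\sum_\gamma\frac{\ell_\gamma\,e^{-\ell_\gamma^2/4t}}{2\sinh(\ell_\gamma/2)}\le\operatorname{Tr}e^{t\Delta}\le1+C_\varepsilon ge^{-\lambda_*t}.
$$
Each geodesic with $\ell_\gamma\in(t-1,t]$ contributes at least an absolute constant times $e^{-t}$ to the left side. So there are at most $C_\varepsilon e^t(1+ge^{-\lambda_*t})$ such geodesics. The part of $W$ with $\ell_\gamma\ge\kappa\log g$ is therefore at most
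$$
C_\varepsilon\sum_{t\in\mathbb N,\ t\ge\kappa\log g}t^3e^{-t}(1+ge^{-\lambda_*t}),
$$
which tends to $0$ by the choice of $\kappa$. ∎

### Proof of (3)

We apply $\operatorname{dist}$ to Hermitian operators through their eigenvalues. Lidskii's inequality, applied after adding zero blocks, gives $\operatorname{dist}(S,S')\le\|S-S'\|_1$, where $\|\cdot\|_1$ is the trace norm. Deleting members of a multiset moves it by at most the sum of their absolute values.

By (R1) it suffices to work on the event $\ell_{\rm sys}\ge\varepsilon$, for fixed $\varepsilon>0$. There $B\le C_\varepsilon$ by (5).

*Step 1: truncation.* We have $\|\Theta_{\gamma,m}\|^2=\sum_p|a_{\gamma,m}(\mu_p)|^2$. By orthogonality of the modes,
$$
\sum_m\|\Theta_{\gamma,m}\|^2\int_{A_\gamma}|e_m|^2\cos^{3/2}\theta\,dA=\int_{A_\gamma}B\cos^{3/2}\theta\,dA\le C_\varepsilon\ell_\gamma.
$$
For fixed $a\ge0$,
$$
\int_{-\pi/2}^{\pi/2}e^{2\xi\theta}\cos^a\theta\,d\theta\asymp e^{\pi|\xi|}(1+|\xi|)^{-a-1}.
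$$
Taking $a=\frac72$ and $a=2$ shows that $\int|e_m|^2\cos^{3/2}\theta\,dA\asymp(1+|\xi_m|)^{-3/2}$. Hence
$$
\sum_m\frac{1+\|\Theta_{\gamma,m}\|^2}{(1+|\xi_m|)^{3/2}}\le C_\varepsilon\ell_\gamma.
$$
Directly from the definitions, $|t_m(\ell)|\le C_\varepsilon\ell e^{-2\ell}(1+|\xi_m|)^{-2}$ for $\ell\ge\varepsilon$.

For $L\ge1$, let $\mathcal I$ be the finite set of pairs $(\gamma,m)$ with $\ell_\gamma\le L$ and $|\xi_m|\le L$. The last two estimates give
$$
\sum_{\gamma,m}|t_m(\ell_\gamma)|\le C_\varepsilon W,\qquad\sum_{(\gamma,m)\notin\mathcal I}|t_m(\ell_\gamma)|\big(1+\|\Theta_{\gamma,m}\|^2\big)\le C_\varepsilon L^{-1/2}W.\tag{15}
$$

*Step 2: the remaining vectors are almost orthonormal.* Fix $L$. By (R2), with high probability the geodesics in $\mathcal I$ have disjoint embedded collars $\{d<w_g\}$, where $w_g\to\infty$ is deterministic. Use the cutoffs $\chi=\min(1,(w_g-d)_+)$, where $d$ is the distance to the core.

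The distribution of $\theta$ under $|e_m|^2dA$ is $e^{2\xi\theta}\cos^2\theta\,d\theta/b(\xi)$. So the mass of $\{d\ge w_g-1\}$ tends to $0$, uniformly for $|\xi|\le L$. By Lemma 3, the Gram matrix $Q$ of $(\Theta_{\gamma,m})_{\mathcal I}$ satisfies $\|Q-1\|\le\delta_g$ in operator norm, where $\delta_g=\delta_g(L)\to0$.

*Step 3: comparison.* Let $M$ be the diagonal matrix with entries $t_m(\ell_\gamma)$ for $(\gamma,m)\in\mathcal I$. Let $\Theta:\mathbb C^{\mathcal I}\to T_X$ have columns $\Theta_{\gamma,m}$, so that $Q=\Theta^*\Theta$. By Proposition 5 and (15),
$$
\big\|R-\tfrac{13}{12\pi}-\Theta M\Theta^*\big\|_1\le C_\varepsilon L^{-1/2}W.
$$
The operators $\Theta M\Theta^*$ and $Q^{1/2}MQ^{1/2}$ have the same nonzero eigenvalues. For large $g$,
$$
\|Q^{1/2}MQ^{1/2}-M\|_1\le3\delta_g\|M\|_1\le C_\varepsilon\delta_gW.
$$
Finally, by (15), $M$ is within distance $C_\varepsilon L^{-1/2}W$ of the full multiset $\{t_m(L_i)\}$.

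The distance in (3) is therefore at most $C_\varepsilon(L^{-1/2}+\delta_g)W$. Let $g\to\infty$ and then $L\to\infty$, and use Lemma 7. ∎

### Proof of (a)

By Lemma 6, the positive members of $\{t_m(L_i)\}$ are exactly $t_0(L_1)\ge t_0(L_2)\ge\cdots$. By (3),
$$
\big(\rho_j-\tfrac{13}{12\pi}\big)_+-t_0(L_j)\to0\quad\text{in probability.}
$$
By (R1), $t_0(L_j)$ is bounded away from $0$ in probability, so the positive-part sign may be dropped. ∎

### Proof of (b)

The sums of two multisets differ by at most their distance. As $N=3g-3$, (3) gives
$$
-\operatorname{Sca}(X)-\frac{13}{4\pi}(g-1)-\sum_iF(L_i)\to0\quad\text{in probability.}
$$
Since $F$ is continuous, (R1) shows that the sum of $F(L_i)$ over $L_i\in[\varepsilon,L]$ converges in distribution to the corresponding sum over $\Pi$.

The limiting probability that some $L_i<\varepsilon$ tends to $0$ with $\varepsilon$. The terms with $L_i>L\ge1$ contribute at most $CW/L$, which is negligible as $L\to\infty$ by Lemma 7. By Lemma 6(iii) and Campbell's formula, $\sum_{\ell\in\Pi}F(\ell)$ converges absolutely almost surely and has mean $\pi/12$. Letting $\varepsilon\to0$ and $L\to\infty$ proves (b). ∎

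### Proof of (c)

On the event $\ell_{\rm sys}\ge\varepsilon$, Lemma 6 gives, for all $i$ and $m$,
$$
t_m(L_i)\ge-\frac\pi{3(\varepsilon^2+4\pi^2)}>-\frac1{12\pi}.
$$
Since $\frac{13}{12\pi}-\frac1{12\pi}=\frac1\pi$, (3) shows that $\mathbb P(\rho_N\le1/\pi,\ \ell_{\rm sys}\ge\varepsilon)\to0$. Letting $\varepsilon\to0$ proves the first assertion.

Conversely, fix $\eta>0$. By Lemma 6(ii), there is $\varepsilon>0$ such that $t_1(\ell)<-\frac1{12\pi}+\frac\eta2$ for all $\ell<\varepsilon$. By (R1), the event $\ell_{\rm sys}<\varepsilon$ has positive limiting probability. So (3) gives $\liminf_g\mathbb P(\rho_N<\frac1\pi+\eta)>0$ for every sufficiently small $\eta$, and hence for every $\eta>0$. ∎
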